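\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HGP}{\mathrm{HG}_P}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}
\newcommand{\one}{\mathbf 1}

\title{The proper hat guessing number of an almost complete graph is $n+\chi-1$ or $n+\chi-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the proper hat guessing game an adversary properly colors a graph $G$ using a palette of $q$ colors. The player at each vertex sees the colors of the adjacent vertices and guesses his own. The proper hat guessing number $\HGP(G)$ is the largest $q$ for which the players can make sure that some guess is right. Adriaensen et al.\ proved that $\HGP(K_n)=2n-1$. They asked how this number drops when edges are deleted, and in particular what it is for $K_n-e$.

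We prove that $\HGP(K_n-e)=2n-2$ for all $n\ge3$. We also find the exact value for every sufficiently large $n$-vertex graph $G$ with at most $\sqrt n/11$ non-universal vertices. It is $n+\chi(G)-1$ if in every optimal coloring each vertex sees all the other colors, and $n+\chi(G)-2$ otherwise. The bound on the number of non-universal vertices is best possible up to a constant factor.
\end{abstract}

\noindent\emph{Keywords:} hat guessing game, proper coloring, book graph, matching, random walk

\section{Introduction}

Hat guessing on graphs was introduced by Butler et al.\ \cite{BHKL} and has been studied intensively since (see, e.g., \cite{ABST,HIP,KL}). In the classical game the adversary may use any coloring. This paper concerns the version proposed by Adriaensen et al.\ \cite{A}, where adjacent players must receive different colors.

\begin{definition}
Let $G$ be a graph and let $q\ge\chi(G)$. In the \emph{proper game} on $G$ with $q$ colors there is a player at every vertex. A \emph{strategy} specifies the guess of each player as a function of the colors of his neighbors. It is \emph{winning} if for every proper coloring $V(G)\to[q]=\{0,\dots,q-1\}$ at least one player guesses his own color. The game is winning if such a strategy exists, and \emph{losing} otherwise. The largest $q$ for which the game is winning is denoted by $\HGP(G)$.
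\end{definition}

Few exact values are known. In \cite{A} it is shown that $\HGP(K_n)=2n-1$, by means of a perfect matching between the middle layers of the Boolean lattice, and that $\HGP=4$ for trees with at least three vertices. That paper also treats small graphs and gives general upper bounds. Kakatelis \cite{Ka} obtained upper bounds for graphs of large maximum degree, and Zhai \cite{Z} studied books with a spine of fixed size. For a graph with $n$ vertices and clique number $\omega$, the strategy on a largest clique and a counting argument (Lemma~\ref{lem:count}) give
\[
2\omega-1\le \HGP(G)\le n+\chi(G)-1 .
\]
The authors of \cite{A} ask how $\HGP$ decreases when edges are removed from a complete graph, and they single out $K_n-e$. We answer the question about $K_n-e$ for all $n$. We answer the general question for large $n$ when the removed edges meet at most $\sqrt n/11$ vertices.

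The \emph{join} $K_m\vee H$ consists of a clique $K_m$, a graph $H$, and all edges between them. We call the clique the \emph{spine} and the vertices of $H$ the \emph{pages}. If $H$ has no edges, the join is a \emph{book}. A proper coloring is a \emph{fall coloring} \cite{D} if every vertex has a neighbor in each color class other than its own. We call a graph $G$ \emph{full} if all its proper colorings with $\chi(G)$ colors are fall colorings. Clearly $K_m\vee H$ is full if and only if $H$ is full.

In Section 2 we prove constructors, in the sense of \cite{KL}, which extend a strategy of the pages to a winning strategy on the join. The main one is Theorem~\ref{thm:spine}. It shows that the spine can finish the game as soon as the pages are right often enough on average and their successes are evenly spread. In Section 3 we calculate
\begin{align*}
\HGP(K_n-e)&=2n-2\qquad (n\ge3),\\
\HGP(G)&=\begin{cases}n+\chi(G)-1&\text{if $G$ is full},\\ n+\chi(G)-2&\text{otherwise}.\end{cases}
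\end{align*}
Here $G=K_m\vee H$ has $n$ vertices, $m$ is larger than an absolute constant, and $H$ is any graph with at most $\sqrt m/10$ vertices. The first formula comes with an explicit strategy, while the proof of the second is probabilistic.

\section{Constructors}

We begin with the upper bound. Bounds in terms of the order and the chromatic number appear in \cite{A}. We give the proof because we need the case of equality.

\begin{lemma}\label{lem:count}
Let $G$ have $n$ vertices and chromatic number $\chi$. The proper game on $G$ is losing for $q\ge n+\chi$. If $G$ is not full, it is also losing for $q=n+\chi-1$.
\end{lemma}

\begin{proof}
Fix a partition of $G$ into $\chi$ independent sets. If $G$ is not full, take one that is not a fall coloring. Give the classes distinct colors uniformly at random. Suppose that $v$ has neighbors in $d_v\le\chi-1$ classes. Given what he sees, his color is uniform among $q-d_v$ colors. So the expected number of right guesses is at most
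\[
\sum_v\frac1{q-d_v}\le\frac n{q-\chi+1},
\]
and the last inequality is strict if $G$ is not full. In both cases of the lemma the expectation is less than $1$.
\end{proof}

\subsection{Adding a spine}

Let $G=K_m\vee H$, and fix a strategy of the pages. For a proper coloring $x$ of $H$, let $\Omega_x$ be the set of colorings of the spine that extend $x$ properly. These are the injective maps from the spine to the colors not used by $x$, and we call them \emph{points}. Let $R_x\subset\Omega_x$ be the set of points at which some page is right.

A \emph{line in direction $i$} is a maximal set of points that agree at all spine vertices other than $i$. Every point lies on $m$ lines, one in each direction. A set of points is \emph{matchable} if its points can be assigned distinct lines, each point lying on its own line. Such matchings are the standard tool for cliques, both in the classical game \cite{KL} and in the proper one \cite{A}.

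\begin{lemma}\label{lem:match}
If $\Omega_x\setminus R_x$ is matchable for every $x$, then the game on $G$ is winning.
\end{lemma}

\begin{proof}
The spine player $i$ sees $x$ and knows the line in direction $i$ through the true point. If this line is assigned to a point $c$, he names $c(i)$. If no page is right, then the true point is assigned a line in some direction $i$, and player $i$ is right.
\end{proof}

Suppose that the guesses of the pages depend on the spine only through its set of colors. Given $x$, call an $m$-set $C$ of colors \emph{open} if it avoids the colors of $x$ and no page is right when the spine wears $C$.

\begin{corollary}\label{cor:sets}
Suppose that for every $x$ there is an injection $\mu$ from the open sets to $(m-1)$-sets such that $\mu(C)\subset C$. Then the game on $G$ is winning.
\end{corollary}

\begin{proof}
To a point with open color set $C$, assign its line in the direction of the player who wears the color in $C\setminus\mu(C)$. This line determines $\mu(C)$, hence $C$, and hence the point.
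\end{proof}

\subsection{A random walk on the colorings of the spine}

In the rest of this section $t\ge1$, and $\Omega$ is the set of injective maps from the spine to a set of $2m+t-1$ colors. Thus every line has $m+t$ points.

In one step of our walk we choose a uniformly random line through the current point and move to a uniformly random point of that line. For $\theta\colon\Omega\to\mathbb R$, let $W\theta(c)$ be the expected value of $\theta$ after one step from $c$, and put $\|\theta\|=\max|\theta|$. The operator $W$ is symmetric, preserves the mean, and does not increase this norm. Part (a) of the next lemma is Jerrum's coupling argument \cite{J} in the case of a clique.

\begin{lemma}\label{lem:walk}
{\rm(a)} If $\theta$ has mean zero, then $\sum_{j\ge0}\|W^j\theta\|\le2m^3\|\theta\|$.

{\rm(b)} For any starting point and any $m$-set $C$, the probability that the color set after $12$ steps equals $C$ is at most $(24/m)^{12}$.
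\end{lemma}

\begin{proof}
(a) Run two copies of the walk that always use the same direction. Suppose that they currently differ in $d$ coordinates, of which $d'$ lie outside the chosen direction. The two sets of available colors both have size $m+t$, and each has at most $d'$ elements outside the other. So the new colors can be coupled to differ with probability at most $d'/(m+t)$. Since $\mathbb E d'=d(1-1/m)$, the expected new distance is at most
\[
d\Bigl(1-\frac1m\Bigr)\Bigl(1+\frac1{m+t}\Bigr)\le d\,(1-m^{-2}).
\]
Hence after $j$ steps the copies differ with probability at most $m(1-m^{-2})^j$. Starting the second copy at a uniformly random point, we get $\|W^j\theta\|\le2m(1-m^{-2})^j\|\theta\|$. Now sum over $j$.

(b) If the walk uses exactly $d$ different directions, then $12-d$ of its steps repeat an earlier direction. This has probability at most $\binom{12}{d}(12/m)^{12-d}$. Fix such a sequence of directions. To end with the set $C$, the $m-d$ untouched coordinates must carry colors from $C$, and the last step in each of the $d$ used directions must choose one of the other $d$ colors of $C$. This has probability at most $(12/m)^d$. Summing over $d$ gives the bound $2^{12}(12/m)^{12}$.
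\end{proof}

\subsection{Completion of an evenly spread strategy}

There are $\frac m{m+t}|\Omega|$ lines. So $\Omega\setminus R$ can be matchable only if $R$ has density at least $t/(m+t)$. We show that for an evenly spread set $R$ this is enough, even when equality holds.

\begin{theorem}\label{thm:spine}
Let $m\ge400$, and let $R\subset\Omega$ have density $\rho=|R|/|\Omega|$. Suppose that

\smallskip
{\rm(i)} $\rho\ge t/(m+t)$,

{\rm(ii)} every line contains at most $m/100$ points of $R$,

{\rm(iii)} $\|W^{12}\one_R-\rho\|\le m^{-4}$.

\smallskip\noindent
Then $\Omega\setminus R$ is matchable.
\end{theorem}

\begin{proof}
Let $\mathcal A\subset\Omega\setminus R$, and let $\mathcal L$ be the set of lines that meet $\mathcal A$. By Hall's theorem it suffices to prove that $|\mathcal A|\le|\mathcal L|$. Let $f$ be the indicator function of $\mathcal L$, and let $g(c)$ be the average of $f$ over the $m$ lines through $c$. Put
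\[
\varphi=\one_R-\rho,\qquad \mathcal E=\sum_{c\notin R}g(c)\bigl(1-g(c)\bigr).
\]

First we show that
\begin{equation}\label{eq:boundary}
\sum_{c\in\Omega}g(c)\bigl(1-g(c)\bigr)\le2\mathcal E .
\end{equation}
Choose two directions and fix the colors of the other $m-2$ spine vertices. The points obtained form a \emph{plane}. It is an $L\times L$ table without its diagonal, where $L=m+t+1$, and its rows and columns are lines. Call a cell of the whole table \emph{split} if exactly one of its row and its column belongs to $\mathcal L$. Call it \emph{bad} if it is diagonal or belongs to $R$. By (ii), every row and every column has at most $m/100+1\le L/50$ bad cells.

Let $\alpha L$ rows and $\beta L$ columns belong to $\mathcal L$. Replacing $\mathcal L$ by its complement does not change the split cells, so in counting them we may assume that $\alpha+\beta\le1$. Then the number of split cells is
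\[
(\alpha+\beta-2\alpha\beta)L^2\ge(\alpha+\beta)L^2/2 .
\]
Each of them lies in a row or a column from $\mathcal L$, so at most $(\alpha+\beta)L^2/50$ of them are bad. Consequently the plane has at least as many split points outside $R$ as in $R$. A point $c$ is split in exactly $m^2g(c)(1-g(c))$ planes. Summing over all planes gives \eqref{eq:boundary}.

Next we show that
\begin{equation}\label{eq:disc}
\Bigl|\sum_{c\in\Omega}g(c)\varphi(c)\Bigr|\le\mathcal E .
\end{equation}
By Lemma~\ref{lem:walk}(a) the series $\psi=\sum_{j\ge0}W^j\varphi$ converges, and $\varphi=\psi-W\psi$. Write $\bar\theta(\ell)$ for the average of a function $\theta$ over a line $\ell$. By (ii), the density of $R$ on every line lies in $[0,1/100]$, and therefore so does $\rho$. Hence $|\bar\varphi(\ell)|\le1/100$ for all $\ell$, and $\|W^j\varphi\|\le1/100$ for all $j\ge1$. We use these bounds for the first twelve terms of $\psi$. For the remaining terms we apply Lemma~\ref{lem:walk}(a) to $W^{12}\varphi$ and use (iii). This gives
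\[
|\bar\psi(\ell)|\le\frac{12}{100}+2m^3\cdot m^{-4}\le\frac18 .
\]
Changing the order of summation, we have $\sum_cg(c)\psi(c)=\sum_c\frac1m\sum_{\ell\ni c}f(\ell)\bar\psi(\ell)$. Also $W\psi(c)=\frac1m\sum_{\ell\ni c}\bar\psi(\ell)$. Therefore
\[
\sum_cg(c)\varphi(c)=\sum_c\frac1m\sum_{\ell\ni c}\bigl(f(\ell)-g(c)\bigr)\bar\psi(\ell).
\]
The average of $|f(\ell)-g(c)|$ over the lines through $c$ equals $2g(c)(1-g(c))$. So the right side has absolute value at most $\frac14\sum_cg(c)(1-g(c))$, and \eqref{eq:disc} follows from \eqref{eq:boundary}.

Finally, $g=1$ on $\mathcal A$. By \eqref{eq:disc} and (i),
\[
|\mathcal A|\le\sum_{c\notin R}g(c)^2=(1-\rho)\sum_cg(c)-\sum_cg(c)\varphi(c)-\mathcal E
\le\frac m{m+t}\sum_cg(c)=|\mathcal L| .\qedhere
\]
\end{proof}

\section{Proper hat guessing numbers of some classes of graphs}

\subsection{The complete graph minus an edge}

We use the bracket description of symmetric chains due to Greene and Kleitman \cite{GK}. A subset of a linearly ordered set is written as a word, with $\op$ at its elements and $\cl$ elsewhere. When the brackets are matched in the usual way, the unmatched positions read $\cl^i\,\op^j$. Refilling these positions with any other word of the same form does not change the matched pairs. A word without unmatched positions is \emph{balanced}.

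We also need a case of the cycle lemma \cite{DM}. A cyclic word with $m$ opening and $m+2$ closing brackets has exactly one pair of closing brackets that cuts it into two balanced arcs, read clockwise. This follows by induction on $m$, since deleting two consecutive symbols $\op\cl$ does not affect which pairs have the property. We call the two brackets the \emph{pivots}.

\begin{theorem}\label{thm:edge}
$\HGP(K_n-e)=2n-2$ for all $n\ge3$.
\end{theorem}

\begin{proof}
Since $\chi(K_n-e)=n-1$, the upper bound follows from Lemma~\ref{lem:count}.

The graph is a book with a spine of size $m=n-2$ and two pages $u$, $v$. Let $q=2m+2$. Arrange the colors on a circle, and let $d(y,z)$ be the clockwise distance from $y$ to $z$. The color set $C$ of the spine is a cyclic word with two pivots. Denote them by $z,z'$ so that $d(z,z')\ge m+1$, breaking a tie by a rule fixed in advance. \emph{Page $u$ guesses $z$, and page $v$ guesses $z'$.}

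Let $u$ and $v$ wear the colors $a$ and $b$, respectively. We construct the injection $\mu$ required by Corollary~\ref{cor:sets}.

\smallskip
\emph{Case $a=b$.} Delete the position $a$ and read $C$ as a linear word starting just after $a$. This word has $m$ opening and $m+1$ closing brackets. If all its opening brackets are matched, then $a$ is a pivot, and one of the pages is right. So every open set $C$ has an unmatched opening bracket. Let $\mu$ change the first such bracket to a closing one. This preserves the matched pairs, so $\mu$ is injective.

\smallskip
\emph{Case $a\ne b$.} Let $X$ be the arc of colors strictly between $a$ and $b$, and let $Y$ be the arc strictly between $b$ and $a$, both read clockwise. For a subset of $X\cup Y$, match the brackets in $X$ and in $Y$ separately. All subsets with the same matched pairs form a \emph{block}. A block has \emph{type} $(k,l)$ if it has $k$ unmatched positions in $X$ and $l$ in $Y$. The sum $k+l$ is even, because $|X|+|Y|=2m$.

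Denote by $[i,j]$ the member of a block that has $i$ unmatched opening brackets in $X$ and $j$ in $Y$, where $0\le i\le k$ and $0\le j\le l$. It is an $m$-set exactly when $i+j=(k+l)/2$. On the $m$-sets of the block put
\[
\mu[i,j]=\begin{cases}[i-1,j]&\text{if }k>l,\\ [i,j-1]&\text{if $k\le l$ and $j\ge1$.}\end{cases}
\]
This map is injective. It is defined on all $m$-sets except for the set $A=[k,0]$ in each block of type $(k,k)$. We must find images for those sets $A$ that are open.

Consider such a set $A$, in a block $\mathcal B$. Let $r$ be the last unmatched position in $Y$, or let $r=b$ if $k=0$. On the circle, the $k$ unmatched opening brackets of $X$ are closed by $b$ and the unmatched positions of $Y$ other than $r$. So the pivots of $A$ are $a$ and $r$. Since $A$ is open, $u$ does not guess $a$, and hence
\begin{equation}\label{eq:short}
d(a,r)\le m+1 .
\end{equation}
Thus the part of $Y$ after $r$ is a balanced word of length at least $m\ge1$. Its first position $s=r+1$ is an opening bracket, matched with some position $s'$.

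Let $\mathcal B'$ be the block that contains $A\setminus\{s\}$. It has the same matched pairs as $\mathcal B$, except that $s$ and $s'$ have become the last two unmatched positions of $Y$. So $\mathcal B'$ has type $(k,k+2)$, and it determines $\mathcal B$. In $\mathcal B'$ we have $A\setminus\{s\}=[k,0]$.

Now consider the $m$-set $E=[0,k+1]$ of $\mathcal B'$, and let $r'$ be the first unmatched position of $Y$ in this block. The $k+1$ unmatched opening brackets after $r'$ are closed on the circle by $a$ and the $k$ unmatched positions of $X$. So the pivots of $E$ are $b$ and $r'$. If $k=0$, then $r'=s$ and $d(b,r')=1$. If $k\ge1$, then $d(b,r')\le d(b,r)<d(a,r)$. In both cases $d(b,r')<m+1$, by \eqref{eq:short}. Therefore $v$ guesses $b$, and $E$ is not open.

So $E$ needs no image, and we can redefine $\mu$ on the other $m$-sets of $\mathcal B'$ by
\[
\mu[i,k+1-i]=[i-1,k+1-i],\qquad 1\le i\le k .
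\]
This leaves the member $[k,0]$ of $\mathcal B'$ unused, and we put $\mu(A)=A\setminus\{s\}$. Different sets $A$ use different blocks $\mathcal B'$. Hence $\mu$ is an injection defined on all open sets.
\end{proof}

\subsection{Almost complete graphs}

We use Hoeffding's inequality \cite{H} in the following form. If $\xi_i$ are independent random variables with values in $[0,1]$, then
\[
\Pr\Bigl(\Bigl|\sum_i w_i(\xi_i-\mathbb E\xi_i)\Bigr|>\delta\Bigr)\le2\exp\Bigl(-2\delta^2\Big/\sum_i w_i^2\Bigr).
\]

\begin{theorem}\label{thm:main}
There is a constant $m_0$ with the following property. Let $m\ge m_0$, let $H$ be a graph with $h$ vertices, where $1\le h\le\sqrt m/10$, and let $G=K_m\vee H$ and $n=m+h$. Then

\smallskip
{\rm a)} $\HGP(G)=n+\chi(G)-1$ if $G$ is full;

{\rm b)} $\HGP(G)=n+\chi(G)-2$ otherwise.
\end{theorem}

The pages will use a randomized form of the well-known sum strategy for cliques. In case a) there is no slack in the counting bound. We therefore reserve a sparse random family of spine colorings and use it for an exact correction, in the spirit of the absorbing method \cite{RRS}.

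\begin{proof}
The upper bounds follow from Lemma~\ref{lem:count}. Throughout the proof $m$ is sufficiently large, and all estimates are uniform in $H$.

Put $k=\chi(H)$. We have to win with $q=2m+h+k-1$ colors in case a), and with $q=2m+h+k-2$ colors in case b). In case b) we have $k\ge2$, since edgeless graphs are full. So in both cases the number $N=q-m$ of colors absent from the spine satisfies
\[
m+h\le N\le m+2h-1 .
\]

For a proper coloring $x$ of $H$ with $j$ colors, the lines of $\Omega_x$ have $m+t$ points, where $t=q-j-2m+1$. Call $x$ \emph{tight} if we are in case a) and $j=k$. Since $k\le j\le h$, we have $t=h$ for tight $x$, and $1\le t\le h-1$ for all other $x$.

\medskip
\emph{Step 1. A random strategy of the pages.}
Identify the pages with the elements of $\mathbb Z_h$. For every $m$-set $C\subset[q]$, independently, make the following choices.

First choose a map $\lambda_C\colon[q]\setminus C\to\mathbb Z_h$, uniformly among the maps all of whose fibers have at least $N/(2h)$ elements. By Chernoff's bound, a uniformly random map fails this condition with probability at most $he^{-N/(8h)}\le1/2$.

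Let $v$ be a page and let $T\subset[q]\setminus C$ with $|T|<h$. Call a color $a\notin C\cup T$ \emph{admissible} for $(C,v,T)$ if
\[
\sum_{s\in T\cup\{a\}}\lambda_C(s)=v .
\]
There are at least $N/(2h)-h\ge N/(4h)\ge2$ admissible colors. Choose one of them, $\gamma_C(v,T)$, uniformly at random. Given $\lambda_C$, these choices are independent for different pairs $(v,T)$. Page $v$ guesses $\gamma_C(v,T)$ when $C$ is the color set of the spine and $T$ is the set of colors of his neighbors in $H$.

Finally, independently of the above, declare $C$ \emph{reserved} with probability $m^{-5}$.

\medskip
\emph{Step 2. The probability that some page is right.}
Fix $x$ and an $m$-set $C$ that avoids its colors. Let $\pi_x$ be the probability that some page is right; by symmetry it does not depend on $C$. Let $T_v$ be the set of colors of the neighbors of $v$ in $H$, and put $S_v=T_v\cup\{x(v)\}$. Again by symmetry, $v$ is right with probability $1/(N-|T_v|)$. In particular $\pi_x\le h/m$.

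If $v$ is right, then the sum of $\lambda_C$ over $S_v$ equals $v$. So two pages $v\ne w$ with $S_v=S_w$ are never both right. If $S_v\ne S_w$, then for a uniformly random map the sums over $S_v$ and $S_w$ are independent and uniform. The condition on the fibers at most doubles probabilities. Hence $v$ and $w$ are both right with probability at most
\[
\frac2{h^2}\Bigl(\frac{4h}N\Bigr)^2=\frac{32}{N^2}.
\]

Let $x$ be tight. As $H$ is full, every $S_v$ is the whole set of $k$ colors of $x$. Therefore
\[
\pi_x=\frac h{N-k+1}=\frac h{m+h}.
\]
For all other $x$, inclusion--exclusion gives $\pi_x\ge h/N-16h^2/N^2$. Here $16h^2/N^2\le0.16/m$, and
\[
\frac hN-\frac{h-1}{m+h-1}\ge\frac{m-(h-1)^2}{(m+2h-1)(m+h-1)}\ge\frac{0.9}m .
\]
Since $t\le h-1$, it follows that
\begin{equation}\label{eq:slack}
\pi_x\ge\frac t{m+t}+\frac1{2m}\qquad\text{if $x$ is not tight.}
\end{equation}

\medskip
\emph{Step 3. Properties of a typical strategy.}
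Let $R_x^0\subset\Omega_x$ be the set of points at which some page is right, and let $Z_x\subset\Omega_x$ be the set of points whose color set is reserved. Put $M=\binom{2m+h-1}{m}\ge2^m$. We claim that with probability tending to one the following statements hold.

\begin{itemize}
\item[(A)] For every $x$, each line of $\Omega_x$ contains at most $m/100$ points of $R_x^0\cup Z_x$.

\item[(B)] For every $x$, we have $\|W^{12}\one_{R_x^0}-\pi_x\|\le m^{-5}$ and $\|W^{12}\one_{Z_x}\|\le2m^{-5}$.

\item[(C)] In case a), let $v$ be a page, let $T$ be a set of $k-1$ colors, and let $a,b\notin T$ be distinct colors. Then the number of sets $C$ with $\gamma_C(v,T)=a$ differs from $M/(m+h)$ by at most $M^{2/3}$. Moreover, at least $qM^{2/3}$ of these sets are reserved and have $b$ as an admissible color for $(C,v,T)$.
\end{itemize}

For (A), note that a line has at most $2m$ points and that their color sets are distinct. So its points belong to $R_x^0\cup Z_x$ independently, each with probability at most $h/m+m^{-5}\le m^{-1/2}$. The line violates (A) with probability at most $4^m m^{-m/200}$. This event depends only on $x$ and on the set of $m-1$ colors fixed along the line. There are at most $q^h2^q=e^{O(m)}$ such choices, so the union bound applies.

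For (B), the value of $W^{12}\one_{R_x^0}$ at a given point is a weighted average of independent indicators, one for each set $C$, each with mean $\pi_x$. By Lemma~\ref{lem:walk}(b), all weights are at most $(24/m)^{12}$, and hence so is the sum of their squares. A deviation of more than $m^{-5}$ therefore has probability at most $2\exp(-2m^2/24^{12})$. The same holds for $Z_x$. There are only $e^{O(m\log m)}$ choices of $x$ and the point.

For (C), exactly $M$ sets $C$ avoid $T\cup\{a\}$, and each of them has $\gamma_C(v,T)=a$ with probability $1/(m+h)$. At least $M/2$ of them also avoid $b$. For such a set, given that $\gamma_C(v,T)=a$, some other color is admissible, so by symmetry $b$ is admissible with probability at least $1/N$. Thus the second count in (C) has expectation at least $M/(2m^5N^2)\ge(q+1)M^{2/3}$. Each of the two counts deviates from its expectation by more than $M^{2/3}$ with probability at most $2\exp(-2M^{1/3})$. There are only $e^{O(m)}$ choices of $v,T,a,b$.

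Fix an outcome that satisfies (A), (B) and (C).

\medskip
\emph{Step 4. Exact correction in case {\rm a)}.}
We now change some guesses. The new guesses may depend on the coloring of the spine itself, and not only on its color set. Put
\[
B=\frac{m!\,M}{m+h}=\frac{(2m+h-1)!}{(m+h)!},
\]
which is an integer.

Fix a page $v$ and a set $T$ of $k-1$ colors. There are $2m+h$ colors outside $T$, and $(2m+h)B$ injective colorings of the spine that avoid $T$. For $a\notin T$, let $n_a$ be the number of these colorings at which $v$, seeing the set $T$ in $H$, guesses $a$. The average of the numbers $n_a$ is $B$, and (C) gives $|n_a-B|\le m!\,M^{2/3}$.

As long as there are colors $a,b$ with $n_a>B>n_b$, take a coloring of the spine that has not yet been used for the pair $(v,T)$, whose color set is reserved, at which the guess is $a$, and for which $b$ is admissible. Change the guess at this coloring to $b$. The procedure needs at most $q\,m!\,M^{2/3}$ steps. By (C), at least this many suitable colorings were available at the start for every pair $a,b$. So the procedure can be completed, and it ends with $n_a=B$ for all $a$. Do this for every pair $(v,T)$. In case b) we change nothing.

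Let $R_x$ be the set of points of $\Omega_x$ at which some page is right under the final strategy. It differs from $R_x^0$ only inside $Z_x$.

Suppose that $x$ is tight. Then every page is right at exactly $B$ points of $\Omega_x$. All guesses are still admissible and all the sets $S_v$ coincide, so no two pages are right at the same point. Hence $|R_x|=hB$, whereas $|\Omega_x|=m!\,M=(m+h)B$.

\medskip
\emph{Step 5. The spine.}
We verify the conditions of Theorem~\ref{thm:spine} for each set $R_x$; let $\rho$ be its density. Condition (ii) follows from (A). By (B),
\[
\|W^{12}\one_{R_x}-\pi_x\|\le3m^{-5}.
\]
Since $W$ preserves the mean, this gives $|\rho-\pi_x|\le3m^{-5}$. Condition (iii) follows, because $6m^{-5}\le m^{-4}$. If $x$ is not tight, condition (i) follows from \eqref{eq:slack}. If $x$ is tight, then $\rho=h/(m+h)=t/(m+t)$ by Step 4.

So every set $\Omega_x\setminus R_x$ is matchable, and the game is winning by Lemma~\ref{lem:match}.
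\end{proof}

\subsection{Deleted subgraphs and books}

For a subgraph $F$ of $K_n$, let $K_n-F$ be the graph obtained by deleting the edges of $F$. If $n$ is large and $F$ has at most $\sqrt n/11$ vertices, then Theorem~\ref{thm:main} applies with the vertices of $F$ as pages. In particular, it covers the deletion of any set of at most $\sqrt n/22$ edges. For triangle-free $F$ the answer takes a simple form.

\begin{corollary}
Let $n$ be sufficiently large. Let $F$ be a triangle-free graph without isolated vertices, with at most $\sqrt n/11$ vertices and with matching number $\nu\ge1$. Then
\[
\HGP(K_n-F)=\begin{cases}2n-\nu-1&\text{if $F$ has a perfect matching},\\2n-\nu-2&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
The color classes of $K_n-F$ are single vertices and edges of $F$. So $\chi(K_n-F)=n-\nu$, and the optimal colorings correspond to the maximum matchings of $F$.

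If such a matching is perfect, a vertex with no neighbor in another class would form a triangle of $F$ with that class. So the graph is full. Otherwise some vertex $w$ of $F$ is a class by itself, and a neighbor of $w$ in $F$ does not see this class. So the graph is not full.
\end{proof}

Since edgeless graphs are full, we also obtain the value for books with a large spine.

\begin{corollary}\label{cor:book}
If $m\ge m_0$ and $1\le h\le\sqrt m/10$, then $\HGP(K_m\vee\overline{K_h})=2m+h$.
\end{corollary}

\begin{remark}
The restriction $h\le\sqrt m/10$ is of the right order: the formula of Corollary~\ref{cor:book} fails whenever $h\ge2\sqrt m+2$. To see this, let $q=2m+h$ and $N=m+h$. Split the pages into two groups of sizes $h_1$ and $h_2$. Give the spine vertices and the two groups $m+2$ distinct colors uniformly at random. All pages are wrong with probability at least
\[
\frac{(N-h_1)(N-h_2-1)}{N(N-1)},
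\]
while some spine player is right with probability at most $m/(N-1)$. So a winning strategy requires $(m+h_2)(m+h_1-1)\le m(m+h)$, that is, $(h_1-1)h_2\le m$. For a suitable split we have $(h_1-1)h_2=\lfloor(h-1)^2/4\rfloor$, which exceeds $m$ when $h\ge2\sqrt m+2$.
\end{remark}

\end{document}
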